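# An elementary proof that Koras–Russell threefolds of the first kind are $\mathbb A^1$-contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dubouloz and Fasel that the threefolds $x^mz=y^r+t^s+x$ are $\mathbb A^1$-contractible. Up to affine-space bundles, such a threefold and $\mathbb A^3$ are glued from the same two pieces. A computation with $2\times2$ matrices gives a polynomial homotopy between the two gluing maps. The proof uses only $\mathbb A^1$-invariance and Nisnevich gluing. It works over every field and for all deformed Koras–Russell threefolds of the first kind.

## 1. Introduction

A smooth variety over a field $k$ is *$\mathbb A^1$-contractible* if it is isomorphic to $\operatorname{Spec}k$ in the unstable homotopy category $\mathcal H(k)$ of Morel and Voevodsky [MV].

**Theorem.** *Let $k$ be any field, let $m\ge2$, and let $r,s\ge1$ be coprime. Let $p\in k[x,y,t]$ satisfy $p(0,0,0)\neq0$. Then the smooth affine threefold*
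$$X=\{x^mz=y^r+t^s+x\,p(x,y,t)\}\subset\mathbb A^4_k$$
*is $\mathbb A^1$-contractible.*

The Koras–Russell threefolds of the first kind are the case $p=1$, $r,s\geq 2$.

### Previous results

Hoyois, Krishna and Østvær [HKØ] proved that these threefolds become contractible after finitely many $\mathbb P^1$-suspensions. Dubouloz and Fasel [DF] proved the Theorem for $p=1$ in characteristic zero. They deduced the case $p\in k[x]$ from an isomorphism of cylinders. Their proof has four ingredients:

1. An algebraic space, built by Galois descent, which shows that the complement of a line in $X$ is equivalent to $\mathbb A^2\setminus\{0\}$.
2. The homotopy purity theorem and a weak five lemma.
3. Morel's computation of the endomorphisms of $\mathbb A^2\setminus\{0\}$ in $\mathcal H(k)$, together with his theory of Milnor–Witt $K$-theory sheaves [Mo].
4. A degree computation, using either the theorem of [HKØ] or explicit Milnor–Witt cocycles.

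The later proofs known to me follow this strategy. Dubouloz, Pauli and Østvær [DPØ] treat general $p$ over algebraically closed fields of characteristic zero, and obtain contractibility after one simplicial suspension. Madhavan Vijayalakshmi [Ma] extends the case $p=1$ to perfect fields and to Noetherian bases with perfect residue fields. Choudhury, Mandal and Roy [CMR] apply the same cofibre diagram to the singular complex $\mathrm{Sing}_*X$. Contractibility would also follow if $X$ were stably isomorphic to affine space, but this is open even for the Russell cubic [ADWW].

### What is new

The proof below needs none of the ingredients 1–4. One explicit equation replaces the algebraic space. A polynomial homotopy, obtained from three rules for $2\times2$ matrices, replaces the degree theory. No cohomology group or homotopy sheaf appears.

The proof also treats every $p$ and every field at once. In particular, it removes the suspension from the result of [DPØ] on these threefolds, which to my knowledge is new.

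I keep from [DF] the idea of removing a line and comparing its complement with $\mathbb A^2\setminus\{0\}$. That comparison is proved here from scratch.

### What is assumed

We write $\simeq$ for $\mathbb A^1$-weak equivalence. We use the formal fact that a termwise weak equivalence between diagrams $B\leftarrow A\to C$ induces a weak equivalence of homotopy pushouts. Beyond that, we use two basic properties of $\mathcal H(k)$.

* **Invariance.** A Zariski locally trivial $\mathbb A^n$-bundle over a smooth variety is a weak equivalence [MV, §3, Example 2.3].
* **Gluing.** Let $e\colon V\to Y$ be an étale morphism of smooth varieties. Let $Z\subset Y$ be a closed subscheme such that $e^{-1}(Z)\to Z$ is an isomorphism. Then $Y$ is the homotopy pushout of $Y\setminus Z\leftarrow V\setminus e^{-1}(Z)\to V$. Indeed, $Y$ is the pushout as a Nisnevich sheaf [MV, §3, Lemma 1.6], and the right arrow is a monomorphism.

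### Notation and plan

Exchanging $y$ and $t$ if necessary, assume that $s$ is odd. Replace $t$ by $-t$ and change $p$ accordingly. The equation of $X$ becomes $x^mz=f+xp$, that is,
$$f=xu,\qquad\text{where}\quad f=y^r-t^s,\quad u=x^{m-1}z-p .$$
Since $s$ is coprime to $2r$, we can fix positive integers $a,b$ with
$$as-br=1,\qquad b\text{ even}.$$
Put
$$L=\{x=y=t=0\}\cong\operatorname{Spec}k[z],\qquad U=X\setminus L,\qquad S=\mathbb A^2\setminus\{0\}.$$
On $L$, the function $u$ is the nonzero constant $-p(0,0,0)$. At a point of $U$ where $x=0$, we have $y^r=t^s$, so both $y$ and $t$ are nonzero.

The scheme $X$ is integral, because its equation is linear in $z$ with coprime coefficients. It is smooth by the Jacobian criterion: use $\partial_z$ where $x\ne0$, use $\partial_x$ along $L$, and use $\partial_y$ or $\partial_t$ elsewhere. The last case works because the characteristic does not divide both $r$ and $s$.

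The idea of the proof is as follows. The curve $f=0$ is parametrized by $(y,t)=(\tau^s,\tau^r)$, with $\tau=y^a/t^b$. Up to affine-space bundles, $U$ is the punctured plane $S$ with coordinates $(x,\tau)$. Near $L$, the function $x$ equals $f$ up to a unit. Ignoring that unit, $X$ is obtained by gluing a neighbourhood of $L$ to $S$ along $(f,\tau)$. Gluing along $(y,t)$ instead gives $\mathbb A^3$. We begin by showing that these two pairs are homotopic.

## 2. A homotopy between two unimodular pairs

Let $R$ be an integral domain. A pair $(\alpha,\beta)\in R^2$ is *unimodular* if it generates the unit ideal. Two such pairs are *homotopic* if they are the values at $\lambda=0$ and $\lambda=1$ of a unimodular pair over $R[\lambda]$.

The matrices $A(1)$, where $A\in SL_2(R[\lambda])$ and $A(0)=I$, form a normal subgroup $N$ of $SL_2(R)$. It contains the elementary matrices. Put $G=SL_2(R)/N$. For every $A\in SL_2(R[\lambda])$, the matrices $A(0)$ and $A(1)$ have the same class in $G$.

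A unimodular pair is the first column of a matrix in $SL_2(R)$, unique up to an elementary factor on the right. It therefore has a class $[\alpha,\beta]\in G$.

*Two pairs have the same class if and only if they are homotopic.* Indeed, a homotopy can be completed to a matrix in $SL_2(R[\lambda])$. Conversely, if two pairs have the same class, then some $A(1)\in N$ carries one to the other, and applying $A(\lambda)$ gives a homotopy.

**Lemma 1.** *The following rules hold in $G$ whenever the pair on the left is unimodular.*

1. $[\alpha,\beta]=[-\beta,\alpha]$, *and* $[\alpha,1]=1$.
2. $[\alpha^n,\beta]=[\alpha,\beta^n]$ *for $n\ge1$.*
3. $[\alpha,\gamma^2\beta]=[\alpha,\gamma^2]\,[\alpha,\beta]$ *for $\gamma\ne0$.*

Rule (2) is a homotopy analogue of a result of Vaserstein on longer rows [Va]. Rule (3) is an analogue of a relation for symplectic Mennicke symbols [BMS].

*Proof.* Let
$$J(\lambda)=\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix},\qquad\text{so that}\quad J(0)=I,\quad J(1)=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

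(1) Applying $J(\lambda)$ to the column $(\alpha,\beta)$ gives a homotopy to $(-\beta,\alpha)$. In particular $[\alpha,1]=[1,-\alpha]$, which is the class of an elementary matrix.

(2) Raise the second entry of that homotopy to the $n$-th power. This gives $[\alpha,\beta^n]=[-\beta,\alpha^n]$, which equals $[\alpha^n,\beta]$ by (1).

(3) Choose $\delta,\varepsilon\in R$ with $\alpha\delta-\gamma^2\beta\varepsilon=1$. The matrices
$$A=\begin{pmatrix}\alpha&\gamma\beta\varepsilon\\\gamma&\delta\end{pmatrix},\qquad B=\begin{pmatrix}\alpha&\gamma\varepsilon\\\gamma\beta&\delta\end{pmatrix}$$
lie in $SL_2(R)$ and agree modulo $\gamma$. Hence $A^{-1}B=I+\gamma M$ for a matrix $M$ over $R$.

The matrix $D(\lambda)=J(\lambda)\operatorname{diag}(1,\gamma)J(\lambda)^{-1}$ has determinant $\gamma$, so $\gamma D^{-1}$ has entries in $R[\lambda]$. Therefore
$$H=DA^{-1}BD^{-1}=I+DM(\gamma D^{-1})$$
lies in $SL_2(R[\lambda])$. Since $D(0)=\operatorname{diag}(1,\gamma)$ and $D(1)=\operatorname{diag}(\gamma,1)$, we have
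$$H(0)=\begin{pmatrix}\alpha&\beta\varepsilon\\\gamma^2&\delta\end{pmatrix}^{-1}\begin{pmatrix}\alpha&\varepsilon\\\gamma^2\beta&\delta\end{pmatrix},\qquad
H(1)=\begin{pmatrix}\alpha&\gamma^2\beta\varepsilon\\1&\delta\end{pmatrix}^{-1}\begin{pmatrix}\alpha&\gamma^2\varepsilon\\\beta&\delta\end{pmatrix}.$$
Thus $[\alpha,\gamma^2]^{-1}[\alpha,\gamma^2\beta]=[\alpha,1]^{-1}[\alpha,\beta]=[\alpha,\beta]$. ∎

**Proposition 2.** *Let $(y,t)$ be a unimodular pair over $R$ with $t\neq0$, and put $f=y^r-t^s$. Let $\tau\in R$ satisfy $t^b\tau\equiv y^a\pmod f$. Then $(f,\tau)$ is unimodular and homotopic to $(y,t)$.*

*Proof.* A maximal ideal containing $f$ and one of $y,t$ would contain both. So $y$ and $t$ are units modulo $f$, and hence so is $\tau$.

The pairs $(y^r-\lambda t^s,\,t^b)$ and $(\lambda y^r-t^s,\,y^a)$ are unimodular over $R[\lambda]$ for the same reason. These homotopies, with rules (1) and (2), give
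$$[f,t^b]=[y^r,t^b]=[y,t^{br}],\qquad [f,y^a]=[-t^s,y^a]=[y^a,t^s]=[y,t^{as}].$$
The pairs $(f,t^b\tau)$ and $(f,y^a)$ differ by an elementary matrix. Since $b$ is even and $as=br+1$, two applications of rule (3) give
$$[y,t^{br}]\,[f,\tau]=[f,t^b]\,[f,\tau]=[f,t^b\tau]=[f,y^a]=[y,t^{br+1}]=[y,t^{br}]\,[y,t].$$
Cancel $[y,t^{br}]$ in the group $G$. ∎

## 3. The complement of the line

We adjoin the parameter $\tau$ to $U$ by setting
$$W=\{t^b\tau-y^a=x^mv\}\subset U\times\operatorname{Spec}k[\tau,v].$$
At a point of $W$ where $x=0$, we have $y\ne0$ and hence $\tau\neq0$. So $(x,\tau)$ maps $W$ to $S$.

**Proposition 3.** *The projection $W\to U$ is a Zariski locally trivial $\mathbb A^1$-bundle. The map $(x,\tau)\colon W\to S$ is a Zariski locally trivial $\mathbb A^2$-bundle.*

Comparing two varieties through a common bundle goes back to Danielewski. The coordinate change below is in the spirit of Asanuma [As].

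*Proof.* The open sets $x\neq0$ and $t\neq0$ cover $U$. Over the first we solve for $v$, and over the second we solve for $\tau$. This proves the first assertion and shows that $W$ is smooth and integral.

Over the open set $x\ne0$ of $S$, we solve for $z$ and $v$, so $y,t$ are fibre coordinates. It remains to trivialize $W'=\{\tau\ne0\}\subset W$ over $K=k[x,\tau^{\pm1}]$.

Substituting $y=\tau^sw^b$ and $t=\tau^rw^a$ into $f+xp$ gives the polynomial
$$\Phi(w)=\tau^{rs}w^{br}(1-w)+x\,p(x,\tau^sw^b,\tau^rw^a)\in K[w].$$
Modulo $x$, it has the root $w=1$, where its derivative is the unit $-\tau^{rs}$. By Hensel's lemma there is $w_0\in1+xK$ with $\Phi(w_0)\in x^mK$. Moreover, in any $K/(x^m)$-algebra, $w_0$ is the only root of $\Phi$ congruent to $1$ modulo $x$.

We claim that
$$y_1=\frac{y-\tau^sw_0^b}{x^m},\qquad t_1=\frac{t-\tau^rw_0^a}{x^m}\tag{$*$}$$
define an isomorphism $W'\to\mathbb A^2_K$.

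On the closed subscheme $\{x^m=0\}$ of $W'$, the functions $y,t$ are units and $\tau=y^at^{-b}$. Put $w=t^sy^{-r}$ there. From $as-br=1$ we get $y=\tau^sw^b$ and $t=\tau^rw^a$. The equation of $X$ then says that $\Phi(w)=0$. As $\tau$ and $w$ are units, this forces $w\equiv1\pmod x$, so $w=w_0$. Thus the numerators in $(*)$ vanish on $\{x^m=0\}$, and $y_1,t_1$ are regular on $W'$.

Conversely, use $(*)$ to define $y,t$ in the polynomial ring $K[y_1,t_1]$. Modulo $x^m$ we have
$$f+xp\equiv\Phi(w_0)\equiv0,\qquad t^b\tau-y^a\equiv(\tau^{br+1}-\tau^{as})\,w_0^{ab}=0 .$$
Dividing the left-hand sides by $x^m$ defines $z$ and $v$. Since $t\equiv\tau^r\pmod x$, the functions $x,t$ have no common zero. So we obtain a morphism $\mathbb A^2_K\to W'$. The two morphisms are mutually inverse on the dense open sets $x\ne0$, and hence everywhere. ∎

## 4. Proof of the Theorem

**A common neighbourhood.** On the affine open set $X_u=\{u\ne0\}$, which contains $L$, consider
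$$\varphi=(y/u,\ t,\ z)\colon X_u\to\mathbb A^3 .$$
Since $x=f/u$ on $X_u$, the functions $y/u$ and $t$ generate the ideal of $L$. Also, $z$ is a coordinate on $L$. So $L$ is the scheme-theoretic preimage of the axis $\{0\}\times\mathbb A^1$, and it maps isomorphically onto that axis. For the same reasons, $d(y/u),dt,dz$ span the cotangent spaces of the smooth threefold $X$ along $L$.

Let $V\subset X_u$ be the open set where $d(y/u)\wedge dt\wedge dz$ does not vanish. It contains $L$, and $\varphi$ is étale on it. It is affine, being the nonvanishing locus of a section of a line bundle on an affine variety.

Applying Gluing to the inclusion $V\subset X$ and to $\varphi\colon V\to\mathbb A^3$ gives
$$X\simeq\operatorname{hocolim}\big(U\leftarrow V\setminus L\to V\big),\tag{A}$$
$$\mathbb A^3\simeq\operatorname{hocolim}\big(S\times\mathbb A^1\xleftarrow{\ \varphi\ }V\setminus L\to V\big).\tag{B}$$

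**The two gluing maps.** We make the middle term affine by Jouanolou's device. Let
$$Q=\{yy'+tt'=1\}\subset V\times\operatorname{Spec}k[y',t'].$$
Then $Q\to V\setminus L$ is an $\mathbb A^1$-bundle, trivial over $y\neq0$ and over $t\ne0$. Thus $Q=\operatorname{Spec}R$ for a domain $R$, in which $(y,t)$ is unimodular, $t\ne0$, and $u$ is a unit.

A unimodular pair $g$ over $R$ is the same as a morphism $g\colon Q\to S$. Put
$$P(g)=\operatorname{hocolim}\big(S\xleftarrow{\ g\ }Q\to V\big).$$
Homotopic pairs $g_0,g_1$ give $P(g_0)\simeq P(g_1)$. Indeed, let $h\colon Q\times\mathbb A^1\to S$ be a homotopy. The sections at $0$ and $1$ are weak equivalences, so they identify both spaces with the homotopy pushout of $S\xleftarrow{h}Q\times\mathbb A^1\to V$.

In (B), Invariance lets us replace $V\setminus L$ by $Q$ and $S\times\mathbb A^1$ by $S$. This gives
$$\mathbb A^3\simeq P(y/u,\ t).$$

In $R$, the pair $(t,f)$ is unimodular and $xR=fR$. Hence $(t^b,x^m)$ is unimodular, and we can choose $\tau,v\in R$ with
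$$t^b\tau-y^a=x^mv.$$
This choice lifts $Q\to U$ to a morphism $Q\to W$. By Proposition 3 and Invariance, the natural maps of diagrams
$$\big(U\leftarrow V\setminus L\to V\big)\ \longleftarrow\ \big(W\leftarrow Q\to V\big)\ \longrightarrow\ \big(S\xleftarrow{(x,\tau)}Q\to V\big)$$
are termwise weak equivalences. So (A) gives
$$X\simeq P(x,\tau)=P(f/u,\ \tau).$$

**Conclusion.** We have $t^b\tau\equiv y^a\pmod f$, so Proposition 2 provides a homotopy from $(f,\tau)$ to $(y,t)$. Dividing its first entry by the unit $u$ gives a homotopy from $(f/u,\tau)$ to $(y/u,t)$. Therefore
$$X\simeq P(f/u,\ \tau)\simeq P(y/u,\ t)\simeq\mathbb A^3\simeq\operatorname{Spec}k.\qquad∎$$

## 5. The families of Dubouloz and Fasel

Let $k$ have characteristic zero and let $r,s\ge2$. For $q\in k[x]$ with $q(0)\ne0$, put $X_q=\{x^mz=y^r+t^s+xq(x)\}$. The Theorem applies directly to every $X_q$. It also applies to every fibre, closed or not, of the families in [DF]. So it contains all the contractibility statements of that paper.

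Dubouloz and Fasel combine contractibility with two algebraic facts, which go back to Dubouloz, Moser-Jauslin and Poloni [DMP1, DMP2]. Neither is used above, and I claim nothing new about them.

The first is the classification, which [DF] quotes from [DMP2, Theorem 4.2]. It says that $X_{q_1}\cong X_{q_2}$ if and only if $q_2(x)\equiv\varepsilon q_1(\lambda x)\pmod{x^{m-1}}$ for some $\varepsilon,\lambda\in k^\times$.

The second is that all the cylinders $X_q\times\mathbb A^1$ are isomorphic. For completeness, here is a short form of the argument. Rescale $x$ and $z$ so that $q(0)=1$, and write $q=g^{rs}$ in $k[x]/(x^m)$. Over this ring, $\operatorname{diag}(g^s,g^r,g^{-r-s})$ is a product of elementary matrices, so it lifts to $SL_3(k[x])$. The resulting automorphism of $k[x][y,t,\xi]$ sends $y^r+t^s+xq$ to $q\cdot(y^r+t^s+x)$ modulo $x^m$. It therefore carries the ideal $I_q=(x^m,\,y^r+t^s+xq)$ onto $I_1$. The coordinate ring of $X_q\times\mathbb A^1$ is $k[x,y,t,\xi][x^{-m}I_q]$, so $X_q\times\mathbb A^1\cong X_1\times\mathbb A^1$.
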